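\documentclass[12pt, onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,bm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A Short Proof of the Capacity Region of the Cognitive Z-interference Channel with One Noiseless Component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the capacity region, due to Liu, Mari\'c, Goldsmith and Shamai, of the cognitive Z-interference channel (ZIC) whose interference-free link is noiseless. The known achievability proof builds a superposition code for the interferer and checks both receivers. We instead code as if the interference were i.i.d.\ and the cognitive receiver were told a short label of it. The interferer then uses only sequences that share one label, so the label is never sent. Its rate follows from the pigeonhole principle, and its receiver makes no errors. The error analysis is carried out in full and rests on one elementary integral. It uses no rate splitting, no covering or packing lemma, and no Fourier--Motzkin elimination. The converse is the known one, condensed to two telescoping sums.
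\end{abstract}

\vspace*{0.4cm} \noindent {\em Index terms:} Cognitive interference channel, Z-interference channel, capacity region, Gel'fand--Pinsker problem, Poisson matching lemma

\section{Introduction}
In an interference channel (IC) \cite{Shannon,HK}, two transmitters share a medium and each addresses its own receiver. In the Z-interference channel (ZIC), only one of the two receivers is disturbed by the other pair. A transmitter is called cognitive if it is given the message of the other transmitter in advance \cite{DMT}. This knowledge allows it to precode against interference, and it has led to capacity results for several classes of ICs \cite{MYK,WVA,CaoChen,RTD}.

Liu, Mari\'c, Goldsmith and Shamai \cite{LMGS} considered the discrete memoryless ZIC in which the transmitter of the disturbed pair is cognitive. They found its capacity region when the link of the other pair is noiseless. Their achievability proof combines a superposition code with Gel'fand--Pinsker (GP) coding \cite{GP}. It splits one message, imposes five joint typicality conditions and eliminates two auxiliary rates; the computation of the error probability is left out as standard. The later version \cite{LMGS2} obtains achievability from the general inner bound of Cao and Chen \cite{CaoChen}. We know of no other proof.

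In this paper, we prove the same theorem without designing a code for the interferer. Suppose that the interference is i.i.d., and that the cognitive receiver is told a label of it that takes $L$ values. Suppose also that the cognitive pair communicates reliably for about $2^{nH(X_2)}$ of the interference sequences. Then about $2^{nH(X_2)}/L$ of these sequences have the same label. Any set of distinct sequences is a perfect code for a noiseless link, so the interferer may use these as its codebook. The label is now a constant, and the cognitive receiver no longer has to be told anything.

The ingredients come from earlier work. Coding with a rate-limited description of the state at the decoder was studied by Heegard and El Gamal \cite{HEG} and solved by Steinberg \cite{Steinberg}. The solution is Wyner--Ziv coding \cite{WZ} followed by GP coding. We carry out these two steps with the selection rules of Li and Anantharam \cite[Sections IV and V]{LA}, which build on \cite{LEG}; such rules are chained over general networks in \cite{LiuLi}. Fixing a bin index to turn a source code into a channel code is also a known device \cite{YAG,MM}. Our contribution is the reduction of the cognitive ZIC to the labelled problem by counting, which we have not seen elsewhere, and the short proof that results. None of the coding theorems above is assumed. Beyond the basic properties of entropy, we use only Fano's and Markov's inequalities, the weak law of large numbers and Carath\'eodory's theorem.

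\section{System Model} \label{model}
The channel has finite alphabets and memoryless transition probabilities $p(y_1|x_1,x_2)$ and $p(y_2|x_2)$. The latter is a deterministic one-to-one map, so after renaming the outputs, $Y_2=X_2$. To save subscripts, we write
\begin{align*}
X=X_1, \qquad S=X_2=Y_2, \qquad Y=Y_1 .
\end{align*}
We also write $[M]=\{1,\ldots,M\}$, $a^+=\max\{a,0\}$, $Y^i=(Y_1,\ldots,Y_i)$ and $S_{i+1}^n=(S_{i+1},\ldots,S_n)$, where subscripts on $X$, $S$, $Y$ denote time. Logarithms are to base 2.

The messages $W_1$ and $W_2$ are independent and uniform on $[M_1]$ and $[M_2]$. In a code of length $n$, Transmitter 2 sends $S^n=f_2(W_2)$ and the cognitive Transmitter 1 sends $X^n=f_1(W_1,W_2)$. Receiver 1 estimates $W_1$ from $Y^n$, and Receiver 2 estimates $W_2$ from $S^n$. A pair $(R_1,R_2)$ of nonnegative rates is achievable if there are codes with $M_i=\lceil 2^{nR_i}\rceil$ for which both average error probabilities tend to zero. The achievable pairs, together with their limit points, form the capacity region.

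Call a distribution \emph{admissible} if it has the form
\begin{align}
p(v,u,s)\,p(x|u,s)\,p(y|x,s), \label{dis}
\end{align}
where $V$ and $U$ have finite alphabets. For such a distribution, let $\Delta=H(V|Y)-H(V|S)=I(V;S)-I(V;Y)$ and
\begin{align}
A&=I(U;Y|V)-I(U;S|V)=H(U|V,S)-H(U|V,Y), \label{defA}\\
B&=H(S|V)+\min\{I(V;Y),I(V;S)\}=H(S)-\Delta^+ . \label{defB}
\end{align}
Let $\mathcal{R}$ be the union, over admissible distributions, of the sets $\{0\le R_1\le A,\ 0\le R_2\le B\}$.

\section{Converse}
We begin by associating an admissible distribution with each code.

\begin{theorem} \label{thmconverse}
For every code of length $n$, some admissible distribution satisfies
\begin{align}
I(W_1;Y^n)=nA, \qquad H(S^n)\le nB . \label{conv}
\end{align}
Consequently, the capacity region lies in the closure of $\mathcal{R}$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{proof_converse}.
\end{IEEEproof}
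The auxiliary random variables are those of \cite{LMGS}, and the telescoping is due to K\"orner and Marton \cite{KM}. The forms of $A$ and $\Delta$ as differences of conditional entropies only shorten the calculation.

\section{Achievability}
The scheme labels the interference sequences at rate about $\Delta^+$, serves the cognitive pair at rate about $A$ given the label, and keeps the sequences of one label.

\begin{theorem} \label{thmach}
The capacity region contains $\mathcal{R}$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{proof_ach}.
\end{IEEEproof}
{\bf Remark:} In the codes we construct, Receiver 2 never errs, and the error probability at Receiver 1 is small for every value of $W_2$.

\section{Capacity Region of the Cognitive ZIC with One Noiseless Component}
The two bounds give the main result of \cite{LMGS}, which we state in the original notation.

\begin{theorem}[{\cite[Theorem 3]{LMGS}}] \label{thmcapacity}
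If $p(y_2|x_2)$ is deterministic and one-to-one, then the capacity region of the cognitive ZIC consists of the nonnegative pairs $(R_1,R_2)$ such that
\begin{align*}
R_1&\le I(U;Y_1|V)-I(U;X_2|V),\\
R_2&\le H(X_2|V)+\min\{I(V;Y_1),I(V;X_2)\}
\end{align*}
for some distribution $p(v,u,x_2)p(x_1|u,x_2)p(y_1|x_1,x_2)$.
\end{theorem}
\begin{IEEEproof}
The set described is $\mathcal{R}$. By Theorems \ref{thmconverse} and \ref{thmach}, the capacity region is its closure. Section \ref{proof_closed} checks that $\mathcal{R}$ is closed.
\end{IEEEproof}
{\bf Remark:} The last step is the usual cardinality argument, which is implicit in \cite{LMGS}. Cardinality bounds are stated in the preprint of \cite{LMGS2}. The inner and outer bounds that \cite{LMGS} gives for a noisy link $p(y_2|x_2)$ are neither used nor reproved here.

\section{Discussion}
The scheme of \cite{LMGS} has three random codebooks, and rates $\gamma$ and $R_0$ for the inner codebook and the GP bins. It needs one covering step at Transmitter 1 and two decoding steps at each receiver. Replacing typicality by the matching lemma within that scheme would leave the split of $W_2$, the two conditions at Receiver 2 and the elimination of $\gamma$. The counting step is what removes them. The only error analysis left is (\ref{success}) below. The minimum in the bound on $R_2$, which in \cite{LMGS} compares two receivers, appears here as the positive part in (\ref{defB}): there must be at least one label.

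The proof also explains the form of the answer. For an i.i.d.\ state described to the decoder at rate $R_d$, the region of \cite{HEG,Steinberg} is given by $R_1\le A$ and $R_d\ge\Delta^+$. Theorem \ref{thmcapacity} is this region with $R_2=H(S)-R_d$ and with the law of $S$ left free. Thus, in the generalized GP problem of \cite{LMGS}, where the set of state sequences may be designed, an optimal set can be found inside a single Wyner--Ziv bin. The superposition structure noted in \cite{LMGS} is still present, since the sequences of a bin cluster around their descriptions, but it does not have to be built.

\section{Proofs}
\subsection{Proof of Theorem \ref{thmconverse}} \label{proof_converse}
Let $Q$ be uniform on $[n]$ and independent of the messages and the channel. Set
\begin{align*}
V=(Q,Y^{Q-1},S_{Q+1}^n), \qquad U=(V,W_1), \qquad (X,S,Y)=(X_Q,S_Q,Y_Q).
\end{align*}
This distribution is admissible, because $V$ is a function of $U$ and the channel is memoryless.

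The sequences $Z_i=(Y^i,S_{i+1}^n)$ lead from $Z_0=S^n$ to $Z_n=Y^n$. Given $Q=i$, knowing $(V,S)$ is the same as knowing $Z_{i-1}$, and knowing $(V,Y)$ is the same as knowing $Z_i$. Hence
\begin{align}
nA&=\sum_{i=1}^n \big[H(W_1|Z_{i-1})-H(W_1|Z_i)\big]=H(W_1|S^n)-H(W_1|Y^n), \label{tel1}\\
n\big[H(V,S)-H(V,Y)\big]&=\sum_{i=1}^n \big[H(Z_{i-1})-H(Z_i)\big]=H(S^n)-H(Y^n). \label{tel2}
\end{align}
Since $S^n$ is independent of $W_1$, (\ref{tel1}) equals $I(W_1;Y^n)$. Since $H(Y^n)\le nH(Y)$, (\ref{tel2}) gives
\begin{align*}
H(S^n)\le n\big[H(Y)+H(V,S)-H(V,Y)\big]=n\big[H(S)-\Delta\big].
\end{align*}
Together with $H(S^n)\le nH(S)$, this proves (\ref{conv}).

For an achievable pair, Fano's inequality gives $nR_1\le I(W_1;Y^n)+o(n)$ and $nR_2\le H(S^n)+o(n)$. By (\ref{conv}), the points $(\min\{R_1,A\},\min\{R_2,B\})$ obtained from the codes lie in $\mathcal{R}$ and converge to $(R_1,R_2)$.

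\subsection{Proof of Theorem \ref{thmach}} \label{proof_ach}
We use the finite case of the Poisson matching lemma \cite{LA}. The short calculation that proves it is also known; see \cite{MJ}. Below, a ratio with denominator zero is $+\infty$. Ties have probability zero and are broken by a fixed order.

\begin{lemma} \label{match}
Let $T(z)$, for $z$ in a finite set, be independent exponential random variables of mean 1. For a distribution $P$ on that set, let $z_P=\argmin_z T(z)/P(z)$. If $P(z)>0$ and $P'(z)>0$, then
\begin{align*}
\Pr[z_P=z_{P'}=z]\ \ge\ \frac{P(z)}{1+P(z)/P'(z)} .
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $r(z')=\max\{P(z')/P(z),\,P'(z')/P'(z)\}$, so that $r(z)=1$. Given $T(z)=t$, the event says that $T(z')>t\,r(z')$ for all $z'\ne z$. Its probability is therefore
\begin{align*}
\int_0^\infty e^{-t\sum_{z'}r(z')}\,dt=\frac{1}{\sum_{z'}r(z')}\ \ge\ \frac{1}{1/P(z)+1/P'(z)} .
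\end{align*}
\end{IEEEproof}

Fix an admissible distribution. If $A\le 0$, only $R_1=0$ is in question, and uncoded transmission gives any $R_2\le\log|\mathcal{S}|$. So let $0\le R_1<A$ and $\delta>0$, and put
\begin{align*}
M_1=\lceil 2^{nR_1}\rceil, \qquad L=\lceil 2^{n(\Delta^++\delta)}\rceil, \qquad N=2^{n(H(S)-\delta)} .
\end{align*}
Bold letters denote sequences of length $n$. From now on, $p$ is the $n$-fold product of (\ref{dis}); distributions conditioned on null events are chosen arbitrarily. For $(\bv,\bu,\bs,\bx,\by)$ of positive probability, define
\begin{align*}
\alpha=\frac{p(\bv|\bs)}{L\,p(\bv|\by)}, \qquad \beta=\frac{M_1\,p(\bu|\bv,\bs)}{p(\bu|\bv,\by)} .
\end{align*}
Under $p$, by the weak law of large numbers, $\frac1n\log\alpha$, $\frac1n\log\beta$ and $\frac1n\log (Np(\bs))$ converge in probability to $\Delta-\Delta^+-\delta$, $R_1-A$ and $-\delta$, respectively. All three limits are negative. Hence, with $\mathcal{T}=\{\bs:0<p(\bs)\le 1/N\}$,
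\begin{align}
\epsilon_n:=1-\E_p\left[\frac{1\{\bs\in\mathcal{T}\}}{(1+\alpha)(1+\beta)}\right]\longrightarrow 0 . \label{eps}
\end{align}
Take $n$ large enough that $\epsilon_n<1/2$.

\emph{Random tables}: For all $\bv,\bu,\bs$, all labels $\ell\in[L]$ and all messages $w\in[M_1]$, draw independently two exponential variables $T_1(\bv,\ell)$ and $T_2(\bu,w)$ of mean 1, and an input sequence $\xi(\bu,\bs)\sim p(\cdot|\bu,\bs)$.

\emph{Encoding}: Each interference sequence $\bs$ gets a description and a label,
\begin{align*}
(\bv(\bs),\ell(\bs))=\argmin_{\bv,\,\ell}\frac{T_1(\bv,\ell)}{p(\bv|\bs)} .
\end{align*}
To send $w$ in the presence of $\bs$, Transmitter 1 sends $\xi(\bu(w,\bs),\bs)$, where
\begin{align*}
\bu(w,\bs)=\argmin_{\bu}\frac{T_2(\bu,w)}{p(\bu|\bv(\bs),\bs)} .
\end{align*}

\emph{Decoding}: For the moment, Receiver 1 is told the label $\ell=\ell(\bs)$. On observing $\by$, it computes
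\begin{align}
\hat{\bv}=\argmin_{\bv}\frac{T_1(\bv,\ell)}{p(\bv|\by)}, \qquad
(\hat{\bu},\hat w)=\argmin_{\bu,\,w}\frac{T_2(\bu,w)}{p(\bu|\hat{\bv},\by)}, \label{dec}
\end{align}
and outputs $\hat w$.

\emph{Probability of error}: For given tables and a given $\bs$, let $c(\bs)$ be the probability that $\hat w=W_1$. To bound its mean over the tables, fix $w$, $\ell$ and a tuple $(\bv,\bu,\bs,\bx,\by)$ of positive probability, and consider three events.
\begin{enumerate}
\item In table $T_1$, the distributions $p(\cdot|\bs)\times\mathrm{Unif}[L]$ and $p(\cdot|\by)\times 1_{\ell}$ both select $(\bv,\ell)$. Here $1_\ell$ is the point mass at $\ell$, and $P$ selects $z_P$. By Lemma \ref{match}, this has probability at least $p(\bv|\bs)/(L(1+\alpha))$.
\item In table $T_2$, the distributions $p(\cdot|\bv,\bs)\times 1_{w}$ and $p(\cdot|\bv,\by)\times\mathrm{Unif}[M_1]$ both select $(\bu,w)$. By Lemma \ref{match}, this has probability at least $p(\bu|\bv,\bs)/(1+\beta)$.
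\item $\xi(\bu,\bs)=\bx$. This has probability $p(\bx|\bu,\bs)$.
\end{enumerate}
The events concern different tables, so they are independent. When all three occur, the encoder chooses $(\bv,\ell,\bu)$ and sends $\bx$. The channel then outputs $\by$ with probability $p(\by|\bx,\bs)$, in which case (\ref{dec}) returns $\hat{\bv}=\bv$ and $\hat w=w$. Distinct tuples $(\ell,\bv,\bu,\bx,\by)$ describe disjoint outcomes. Summing over them and averaging over $w$, we get
\begin{align}
\E[c(\bs)]\ \ge\sum_{\bv,\bu,\bx,\by}\frac{p(\bv|\bs)\,p(\bu|\bv,\bs)\,p(\bx|\bu,\bs)\,p(\by|\bx,\bs)}{(1+\alpha)(1+\beta)}
=\E_p\left[\frac{1}{(1+\alpha)(1+\beta)}\,\Big|\,\bs\right]. \label{success}
\end{align}
By (\ref{eps}) and (\ref{success}), we can fix the tables so that $\sum_{\bs\in\mathcal{T}}p(\bs)c(\bs)\ge 1-\epsilon_n$.

\emph{Codebook of Transmitter 2}: Call $\bs$ good if $\bs\in\mathcal{T}$ and $c(\bs)\ge1-2\epsilon_n$. The nonnegative function $1-c(\bs)1\{\bs\in\mathcal{T}\}$ has mean at most $\epsilon_n$ under $p$, and it exceeds $2\epsilon_n$ whenever $\bs$ is not good. By Markov's inequality, the good sequences have total probability at least $1/2$. Each has probability at most $1/N$, so there are at least $N/2$ of them. By the pigeonhole principle, at least $\lceil N/(2L)\rceil$ good sequences have the same label $\ell^*$.

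Transmitter 2 takes any $M_2\le\lceil N/(2L)\rceil$ of these sequences as its codewords. They are distinct, so Receiver 2 never errs. Transmitter 1 knows $W_2$, hence $\bs$, and encodes as above. Receiver 1 always uses (\ref{dec}) with $\ell=\ell^*$. It needs no side information, and its error probability is at most $2\epsilon_n$ for each value of $W_2$. Finally,
\begin{align*}
\frac1n\log\frac{N}{2L}\longrightarrow H(S)-\Delta^+-2\delta=B-2\delta .
\end{align*}
Thus $(R_1,R_2)$ is achievable if $R_2=0$ or $0<R_2<B-2\delta$. Since $R_1<A$ and $\delta>0$ were arbitrary and the capacity region is closed, the theorem follows.

\subsection{Closedness of $\mathcal{R}$} \label{proof_closed}
Let $d=|\mathcal{X}||\mathcal{S}|$. For a law $\pi$ of $(X,S)$, let $\phi(\pi)$ be the resulting value of $H(S)-H(Y)$. For an admissible distribution, let $\pi_v$ and $\pi_{vu}$ be the laws of $(X,S)$ given $V=v$ and given $(V,U)=(v,u)$. Then
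\begin{align*}
A=\E\phi(\pi_{VU})-\E\phi(\pi_V), \qquad B=\min\{H(S),\,H(Y)+\E\phi(\pi_V)\}.
\end{align*}
By Carath\'eodory's theorem, a convex combination of points in an affine space of dimension $k$ equals a convex combination of at most $k+1$ of them. So, for each $v$, we may reweight the values of $U$ so that at most $d+1$ are used and the conditional mean of $(\pi_{vU},\phi(\pi_{vU}))$ is unchanged. We may then reweight the values of $V$ so that at most $d+2$ are used and the mean of $(\pi_V,\phi(\pi_V),\E[\phi(\pi_{VU})|V])$ is unchanged. Replacing $U$ by $(V,U)$ restores the form (\ref{dis}). None of these steps changes $A$ or $B$.

Hence $\mathcal{R}$ is already obtained with $|\mathcal{V}|=d+2$ and $|\mathcal{U}|=(d+1)(d+2)$. The admissible distributions on these alphabets form a compact set, on which $A$ and $B$ are continuous. Therefore $\mathcal{R}$ is closed.

\end{document}
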